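\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\title{Albert Algebras over Rings of Small Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Isom}{\mathbf{Isom}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\Gtwo}{\mathbf G_2}
\newcommand{\Ffour}{\mathbf F_4}
\newcommand{\B}{\mathrm B}
\newcommand{\CH}{\mathrm{CH}}
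\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}_4}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\hyp}{\mathbb H}
\newcommand{\bone}{\mathbf 1}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\begin{abstract}
Alsaody showed that several classical uniqueness theorems for Albert algebras fail over rings, by means of examples of dimension between 24 and 38. We determine the exact dimension in which each of them first fails, both among all noetherian rings and among smooth complex algebras.

For the split Albert algebra, non-split isotopes first occur in dimension 4 (over $\C$, in dimension 6), non-split compositions of quadratic forms in dimension 4 (also over $\C$), non-split coordinate algebras in dimension 3 (over $\C$, 5), and coordinate algebras with non-split norm in dimension 4 (over $\C$, 5). For general reduced Albert algebras, the theorem of Albert and Jacobson first fails in dimension 1 (over $\C$, 3). Over a Dedekind domain, one Albert algebra can have infinitely many pairwise non-isometric coordinate algebras.
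\end{abstract}
\maketitle

\section{Introduction}
Albert algebras are the twisted forms of the Jordan algebra of hermitian $3\times3$-matrices over the split octonions, and they correspond to torsors under the split group of type $\mathrm F_4$. Their theory over commutative rings is presented in \cite{P} and \cite{GPR}. This paper is concerned with how much of their rigidity over fields persists over a ring $R$. We consider the following properties, where $C$ and $C'$ are octonion $R$-algebras with norms $q_C$ and $q_{C'}$, and $H(\calM,\bone)$ is the Albert algebra attached in \cite[\S3]{Al} to a composition $\calM$ of quadratic forms of rank 8.
\begin{enumerate}
\item[(P1)] Every isotope of the split Albert $R$-algebra is split.
\item[(P2)] If $H(\calM,\bone)$ is split, then $\calM$ is split.
\item[(P3)] If $H_3(C)$ is split, then $C$ is split.
\item[(P4)] If $H_3(C)$ is split, then $q_C$ is split.
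\item[(P5)] If $H_3(C)\simeq H_3(C')$, then $q_C\simeq q_{C'}$.
\end{enumerate}
Fields have all five properties, the last by the theorem of Albert and Jacobson \cite{AJ}. Alsaody \cite{Al} disproved (P1), (P2) and (P5) over rings by computing with the homotopy groups of Lie groups. His rings are the coordinate rings of the homogeneous spaces $\mathrm E_6/\mathrm F_4$, $\mathrm F_4/\mathrm D_4$ and $\mathrm F_4/\mathrm G_2$, of dimensions 26, 24 and 38, and his last example concerns a non-split algebra. More is known about (P3), since $H_3(C)$ is split whenever $q_C$ is (\cite[Theorem 6.6]{AG}, \cite[\S4]{Al}). Non-split octonion algebras with split norm were found by Gille \cite{G1} in dimension 7, and by Asok, Hoyois and Wendt \cite{AHW2} in dimension 4, and in dimension 5 over $\C$. We are not aware of other bounds. We obtain the optimal ones in all cases.

\begin{Thm}\label{Tmain}
The least Krull dimension of a ring for which the given property fails is as follows.
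\[
\begin{array}{l|ccccc}
 &\mathrm{(P1)}&\mathrm{(P2)}&\mathrm{(P3)}&\mathrm{(P4)}&\mathrm{(P5)}\\ \hline
\text{among noetherian rings}&4&4&3&4&1\\
\text{among smooth $\C$-rings}&6&4&5&5&3
\end{array}
\]
The last column is unchanged if the conclusion of \textup{(P5)} is replaced by $C\simeq C'$.
\end{Thm}

Smooth rings are by definition of finite type. The positive statements in the first row need no assumption on regularity or characteristic. The counterexamples in that row are smooth over fields of characteristic zero; we do not determine the thresholds in each positive characteristic separately.

Section \ref{S2} treats (P1), that is, the $\mathrm F_4$-torsor over the cubic sphere (Theorems \ref{T1pos} and \ref{T1neg}). The lower bounds rest on stability results of Stein \cite{St} and Gvozdevsky \cite{Gv} and on the cancellation theorem of Fasel, Rao and Swan \cite{FRS}. The counterexample is explicit, and is detected by the Witt class of its trace form. Section \ref{S3} treats (P2), that is, the $\mathrm D_4$-torsor over the scheme of frames (Theorems \ref{T2pos} and \ref{T2neg}).

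In Section \ref{S4} we turn to (P3) and (P4) (Theorems \ref{T34pos}, \ref{T3neg} and \ref{T4neg}). The obstructions here are 3-torsion. To realise them in small dimension we follow Mohan Kumar \cite{MK} in removing a hypersurface without zero-cycles of degree one, and we use the homotopical reading of his construction in \cite{We} and \cite{AHW2}. Theorem \ref{T3neg} also shows that the least dimension of a non-split octonion algebra with split norm, asked for in \cite{G1}, is 3. Section \ref{S5} treats (P5) (Theorems \ref{T5pos} and \ref{T5neg}), using an approximation argument of the kind introduced by Harder \cite{Ha}. Together these nine theorems prove Theorem \ref{Tmain}.

\subsection{Preliminaries on Albert Algebras}\label{SSalbert}
Let $O$ be the split octonion algebra over $\Z$, with norm $q$, and let $A=H_3(O)=H_3(O,\bone)$, with cubic norm $N$, adjoint $\sharp$ and bilinear trace $T$. We write $x\in A$ as $\sum\alpha_ie_i+\sum u_i[jl]$, where $(i,j,l)$ runs through the cyclic permutations of $(1,2,3)$; its off-diagonal entries are $x_{jl}=u_i$ and $x_{lj}=\bar u_i$. We use the following standard facts (see \cite{Al}, \cite{GPR}, \cite{SV}).

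The group $\bG=\Isom(N)$ is the simply connected Chevalley group of type $\mathrm E_6$, the module $A$ is minuscule, and the $\alpha_i$ are weight coordinates. The stabiliser of $1$ is $\Ffour=\Aut(A)$. Any $g\in\bG$ preserves the condition $x^\sharp=0$ and satisfies $g(U_xA)=U_{gx}A$. For $\{i,j,l\}=\{1,2,3\}$ and $c\in O$, the group $\bG$ contains the elementary transformation
\[
\tau_{ij}(c):\quad \alpha_i\mapsto\alpha_i+q(c,x_{ij})+q(c)\alpha_j,\quad x_{ij}\mapsto x_{ij}+\alpha_jc,\quad x_{il}\mapsto x_{il}+cx_{jl},
\]
which leaves $\alpha_j$, $\alpha_l$ and $x_{jl}$ unchanged.

Write $A=\Z e_1\oplus W\oplus V$, where $W=O[31]\oplus O[12]$ and $V=\Z e_2\oplus\Z e_3\oplus O[23]$. For $y=\alpha_2e_2+\alpha_3e_3+u[23]\in V$, set $h(y)=\alpha_2\alpha_3-q(u)$ and $\tilde y=\alpha_3e_2+\alpha_2e_3-u[23]$. Then
\[N(\alpha e_1+y)=\alpha h(y),\qquad (e_1+y)^\sharp=h(y)e_1+\tilde y.\]
The circle product with $y$ acts on $W$ by
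\[\varphi_y(x_{12},x_{13})=(\alpha_2x_{12}+x_{13}\bar u,\ x_{12}u+\alpha_3x_{13}),\]
and $\varphi_y\varphi_{\tilde y}=h(y)\mathrm{Id}$. The transformation $\tau_{12}(c)\tau_{13}(c')$ fixes $e_1$, preserves the $V$-component $y$ of any element, and adds $\varphi_y(c,c')$ to its $W$-component. The subgroup $\Spin(h)\subset\bG$ fixes $e_1$ and acts on $V$ by the vector representation.

Let $\hyp^r$ be the split quadratic space of pairs $(a,b)$ of $r$-vectors, with form $a\cdot b$. Its unit sphere is denoted by $Q_{2r-1}$. The group $\SL_r\subset\Spin_{2r}$ acts by $(ga,g^{-\mathrm t}b)$. We identify $(V,h)$ with $\hyp^5$ and $(O,q)$ with $\hyp^4$.

\begin{Lma}\label{Lstab} Let $R$ be noetherian of dimension $d$.
\begin{enumerate}
\item If $d\le r-2$, then $\Spin_{2r}(R)$ is transitive on the unimodular isotropic vectors of $\hyp^r_R$.
\item If $d\le3$, then the $\bG(R)$-orbit of any unimodular $x\in A_R$ contains an element with $\alpha_1=1$.
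\item If $d\le r-2$, or if $R$ is a smooth $\C$-ring with $d\le r$ and $r\ge4$, then $\SL_r(R)$ is transitive on unimodular vectors of length $r$, and on $Q_{2r-1}(R)$.
\end{enumerate}
\end{Lma}

\begin{proof} The ring satisfies the absolute stable rank condition $\mathrm{ASR}_{d+2}$. Under $\mathrm{ASR}_r$, a unimodular vector of $\hyp^r_R$ can be moved to one with first coordinate $1$ (\cite{St}; see \cite[Lemma 1]{Gv}). If it is isotropic, an Eichler transformation then moves it to the first basis vector. Item (2) is \cite[Lemma 2]{Gv}, which holds under $\mathrm{ASR}_5$. The first claim of (3) is due to Bass \cite{Bs} for $d\le r-2$, to Suslin \cite{Su} for $d=r-1$, and to Fasel, Rao and Swan \cite{FRS} for $d=r$. For the second, move $a$ to the first basis vector $\varepsilon_1$. The matrix obtained from the identity by replacing its first row with $b$ then sends $(\varepsilon_1,b)$ to $(\varepsilon_1,\varepsilon_1)$.
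\end{proof}

\subsection{Preliminaries on Torsors and Quadrics}
The space $Q_{2r-1}(\C)$ is homotopy equivalent to a $(2r-1)$-sphere, and $\pi_{2r-1}(\GL_\infty(\C))\simeq\Z$.

\begin{Lma}\label{Ltop} Let $\psi_y,\psi'_y$ be complex matrices of size $2^{r-1}$, depending linearly on $y=(a,b)\in\hyp^r_\C$, with $\psi_y\psi'_y=(a\cdot b)\mathrm{Id}$. Then the map $y\mapsto\psi_y$ on $Q_{2r-1}(\C)$ generates $\pi_{2r-1}(\GL_\infty(\C))$. The map sending $y$ to the reflection $s_y$ in $y$ is null-homotopic in $\GL_{2r}(\C)$.
\end{Lma}

\begin{proof} The pair $(\psi,\psi')$ is an irreducible graded Clifford module, so the first claim is the theorem of Atiyah, Bott and Shapiro \cite{ABS}. For the second, write $s_y=1-2\pi_y$ with $\pi_y$ idempotent, and use the homotopy $1+(e^{i\theta}-1)\pi_y$.
\end{proof}

Over a field containing $\C$, we write $[X,Y]$ for $\A^1$-homotopy classes of maps. For $X$ smooth affine and $\Gamma$ split reductive, $[X,\B\Gamma]$ is the set of classes of Nisnevich locally trivial $\Gamma$-torsors over $X$ \cite[Theorem 1]{AHW1}. Let $Q_8$ be the unit sphere $z^2+a\cdot b=1$ of $\langle1\rangle\perp\hyp^4$, and let $Z\simeq\A^4$ be its subvariety $a=0$, $z=1$. By \cite{ADF}, we have $Q_7\simeq S^3\wedge\Gm^{\wedge4}$ and $Q_8\simeq S^1\wedge Q_7$, and $Q_8\setminus Z$ is $\A^1$-contractible. In particular $[Z]$ generates $\CH^4(Q_8)$ and $[\calO_Z]$ generates $\widetilde K_0(Q_8)$. By \cite{Mo}, $Q_7$ is 2-connected and $Q_8$ is 3-connected, and in both cases the next homotopy sheaf is $\KMW$. Let $\iota_7\in H^3(Q_7,\KMW)$ be the fundamental class and $\iota_8\in H^4(Q_8,\KMW)$ its suspension.

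\begin{Lma}\label{LQ8} Let $X$ be a smooth affine fourfold over a field $k\supseteq\C$. Then $v\mapsto v^*\iota_8$ is a bijection $[X,Q_8]\to H^4(X,\KMW)$, and every class is represented by a morphism. The natural map $H^4(X,\KMW)\to\CH^4(X)$ is surjective and sends $v^*\iota_8$ to $\pm v^*[Z]$. Its kernel is killed by $2$, and vanishes if $k=\C$.
\end{Lma}

\begin{proof} The bijection follows from obstruction theory, as $X$ has Nisnevich cohomological dimension at most 4. Classes come from morphisms by \cite[Theorem 4.2.2]{AHW1}. By the exact sequence $0\to\mathbf I^5\to\KMW\to\mathbf K_4^{\mathrm M}\to0$, the natural map is surjective and its kernel is a quotient of $H^4(X,\mathbf I^5)$. This in turn is a quotient of the sum of the fundamental ideals $I(k(x))$ over the closed points $x$. These are killed by 2 as $-1$ is a square, and vanish if $k=\C$.
\end{proof}

We shall also use Roitman's theorem in the following form: if $X$ is a smooth affine complex variety of dimension $d\ge2$, then $\CH^d(X)$ is torsion-free (\cite{Ro2}; see \cite{Mu}).

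\subsection{A Family of Rings}\label{SSrings}
Let $k=\C(\lambda)$. For $n\in\{4,5\}$ and $m\in\{8,9\}$, consider the form
\[F=F_{n,m}=\sum_{i=0}^{n-1}\lambda^ia_i^m\]
and the smooth hypersurface $\Sigma=\Sigma_{n,m}\subset\PP_k^{n-1}$ that it defines.

\begin{Lma}\label{Lindex} Every closed point of $\Sigma$ has even degree if $m=8$, and degree divisible by $3$ if $m=9$.
\end{Lma}

\begin{proof} Take a place of the residue field above $\lambda=0$, with ramification index $e$. Two terms of $F$ have the same finite valuation, so $m$ divides $(i-j)e$ for some $0<i-j\le4$. Hence the prime dividing $m$ divides $e$. The degree is the sum of these indices $e$.
\end{proof}

Let $R_F$ be the localisation of $k[a_0,\dots,a_{n-1}]$ at all non-zero polynomials in $F$. It is smooth of dimension $n-1$ over the field $k(F)$. It is the union of the coordinate rings of the varieties
\begin{equation}\label{Eopen}
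\A^n_k\setminus(Z_0\sqcup Z'),\qquad Z_0=\{F=0\},\quad Z'=\{f(F)=0\},
\end{equation}
where $f$ runs through the polynomials over $k$ with $f(0)\neq0$. Setting $b_i=\lambda^ia_i^{m-1}/F$ defines a point $y_F=(a,b)$ of $Q_{2n-1}$ over $\C[\lambda,a_0,\dots,a_{n-1},1/F]\subset R_F$. We view $\PP^{n-1}$ as the hyperplane at infinity of $\PP^n\supset\A^n$, so that the closure of $Z_0$ is $\overline{Z_0}=Z_0\cup\Sigma$.

\section{Isotopes and $\mathrm F_4$-torsors}\label{S2}
Let $\bS_N$ be the sphere $N=1$. By \cite[\S2]{Al}, property (P1) holds if $\bG(R)$ is transitive on $\bS_N(R)$. Note that if $x\in A_R$ has $\alpha_1=1$, then
\begin{equation}\label{Eelim}
\tau_{31}(-x_{31})\tau_{21}(-x_{21})x\in e_1+V_R.
\end{equation}

\subsection{Trivial Isotopes}
\begin{Thm}\label{T1pos} Property \textup{(P1)} holds for noetherian rings of dimension at most $3$, and for smooth $\C$-rings of dimension at most $5$.
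\end{Thm}

\begin{proof} Let $x\in\bS_N(R)$. We first arrange that $\alpha_1=1$. In the noetherian case this is Lemma \ref{Lstab}(2).

In the complex case, consider the Levi subgroup of $\bG$ of type $\mathrm A_5$. Under its derived group $\SL_6$, the module $A$ is a sum of submodules of dimensions $6$, $15$ and $6$, each spanned by weight vectors. The points of $\bS_N$ whose first six-dimensional component vanishes form a subvariety of dimension at most 20, while $\bS_N$ is homogeneous of dimension 26. By Kleiman's transversality theorem \cite{Kl}, for general $g\in\bG(\C)$ the morphism $gx:\Spec(R)\to\bS_N$ avoids this subvariety. That component of $gx$ is then unimodular, and by Lemma \ref{Lstab}(3) we can make one of its coordinates equal to $1$. The Weyl group is transitive on the weights, so we can achieve $\alpha_1=1$.

In both cases, \eqref{Eelim} now moves $x$ to $e_1+y$ with $h(y)=1$. By Lemma \ref{Lstab}(3), an element of $\SL_5(R)\subset\Spin(h)(R)$ moves $y$ to $e_2+e_3$.
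\end{proof}

\subsection{Non-Trivial Isotopes}
\begin{Thm}\label{T1neg} Let $F=F_{5,8}$ and $p=e_1+y_F$. The isotope $A^{(p)}$ is not split over the four-dimensional ring $R_F$. Hence it is not split over the six-dimensional smooth $\C$-ring $\C[\lambda,a_0,\dots,a_4,1/F]$.
\end{Thm}

The bilinear trace of $A^{(p)}$ is $T^{(p)}(x,x')=T(U_px,x')$. We shall show that it is not Witt equivalent to $T$. We use Balmer's Witt groups $W^i$, which are 4-periodic and, on regular schemes, satisfy localisation, excision, homotopy invariance and d\'evissage (\cite{Ba}, \cite{GS}).

\begin{proof} We begin with the universal case $p=e_1+y$, where $y$ is the tautological point of $Q_9$ over $\C$. Set $w=[T^{(p)}]-[T]\in W(Q_9)$. We claim that $w\neq0$.

The operator $U_p$ is the identity on $e_1$, equals $\varphi_y$ on $W$, and equals $y'\mapsto-s_y(\tilde y')$ on $V$. By Lemma \ref{Ltop}, the Gram matrix of $T^{(p)}$ therefore generates $\pi_9(\GL_\infty(\C))$. Suppose that $w=0$. The projection $Q_9\to\A^5\setminus0$ is an affine bundle, so $K_0(Q_9)=\Z$. Hence $T^{(p)}$ and $T$ become isometric after adding a free hyperbolic space. The stabilised Gram matrix then has the form $g^{\mathrm t}T_0g$, with $T_0$ constant and $g$ invertible over $Q_9$. Transposition acts on $\pi_9(\GL_\infty(\C))\simeq\Z$ by a sign, so the class of this matrix is even. This contradiction proves the claim.

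By homotopy invariance we may view $w$ in $W(\A^5\setminus0)=W^4(\A^5\setminus0)$. Localisation gives an exact sequence
\[W(\C)\longrightarrow W^4(\A^5\setminus0)\overset\partial\longrightarrow W^5_{\{0\}}(\A^5)\simeq\Z/2.\]
Since $w$ is non-zero and of even rank, $\partial w$ is the generator $\kappa$, which is represented by the Koszul complex of the origin. The equality $\partial w=\kappa$ persists after base change to $k$.

Suppose now that $A^{(p)}$ is split over $R_F$. Then it is split over one of the varieties \eqref{Eopen}. There $y_F$ is a section of $Q_9\to\A^5\setminus0$, so $w$ restricts to zero. Thus $\kappa$ vanishes in
\[W^5_{Z_0\sqcup Z'}(\A^5_k)=W^5_{Z_0}(\A^5_k)\oplus W^5_{Z'}(\A^5_k),\]
and hence in the first summand. Let $\omega$ be the canonical bundle of $\PP^5_k$, trivialised over $\A^5_k$. By excision and localisation, the sequence
\[W^5_\Sigma(\PP^5_k,\omega)\longrightarrow W^5_{\overline{Z_0}}(\PP^5_k,\omega)\longrightarrow W^5_{Z_0}(\A^5_k)\]
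is exact. So the image of $\kappa$ in $W^5(\PP^5_k,\omega)$ comes from $W^5_\Sigma(\PP^5_k,\omega)\simeq W^3(\Sigma,\omega_\Sigma)$. As $\Sigma$ is regular of dimension 3, this last group is the top cohomology of the Gersten--Witt complex \cite[\S10]{BW}. It is therefore generated by classes supported at closed points of $\Sigma$.

The Euler characteristic modulo 2 is a homomorphism $\chi:W^5(\PP^5_k,\omega)\to\Z/2$. Indeed, a neutral complex is an extension of a complex $L$ and its dual $R\mathcal Hom(L,\omega[5])$, and these have the same Euler characteristic by Serre duality. By Lemma \ref{Lindex}, $\chi$ vanishes on classes supported at closed points of $\Sigma$. But $\chi(\kappa)=1$, a contradiction.
\end{proof}

\section{Compositions of Quadratic Forms and $\mathrm D_4$-torsors}\label{S3}
Each frame $\mathbf c=(c_1,c_2,c_3)$ of $A_R$ defines a composition $\calM^{\mathbf c}$ on its off-diagonal Peirce spaces. By \cite[\S3]{Al}, these are exactly the compositions $\calM$ with $H(\calM,\bone)\simeq A_R$, and the frame $(e_1,e_2,e_3)$ gives the split one.

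\subsection{Conjugacy of Frames}
\begin{Thm}\label{T2pos} Let $R$ be noetherian of dimension at most $3$. Then $\Ffour(R)$ is transitive on the frames of $A_R$. In particular \textup{(P2)} holds.
\end{Thm}

\begin{proof} A frame is locally conjugate to $(e_1,e_2,e_3)$. Hence, with $z=c_2+c_3$, it satisfies
\[c_1\text{ is unimodular},\quad c_1^\sharp=0,\quad N\Big(\sum\xi_ic_i\Big)=\xi_1\xi_2\xi_3,\quad c_2,c_3\in U_zA_R,\]
where the $\xi_i$ are indeterminates. These conditions are invariant under $\bG(R)$. It suffices to move $\mathbf c$ to $(e_1,e_2,e_3)$ by an element of $\bG(R)$, since such an element fixes $1=\sum c_i$.

By Lemma \ref{Lstab}(2) and \eqref{Eelim} we may assume that $c_1=e_1+y_1$ with $y_1\in V_R$. Then $c_1^\sharp=0$ forces $c_1=e_1$. Let $y$ be the $V$-component of $z$. The coefficient of $\xi$ in $N(\xi e_1+z)=\xi$ is $h(y)$, so $h(y)=1$ and $\varphi_y$ is invertible. Applying a suitable $\tau_{12}(c)\tau_{13}(c')$, we may thus assume that $z=\alpha e_1+y$. Then $\alpha=N(z)=0$, so that $z\in V_R$ and $c_2,c_3\in U_zA_R\subseteq V_R$.

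Now $h(\xi_2c_2+\xi_3c_3)=\xi_2\xi_3$, so $(c_2,c_3)$ is a hyperbolic pair in $V_R$. By Lemma \ref{Lstab}(1), an element of $\Spin(h)(R)$ moves $c_2$ to $e_2$. Then $c_3=q(u)e_2+e_3+u[23]$ for some $u$. Finally $\tau_{23}(-u)$ fixes $e_1$ and $e_2$ and moves $c_3$ to $e_3$.
\end{proof}

\subsection{Complex Fourfolds}
The next proposition will be used both here and in Section \ref{S4}.

\begin{Prp}\label{Pperp} Let $X=\Spec(R)$ be a smooth affine fourfold over $\C$, and let $v\in Q_8(R)$. The following are equivalent:
\begin{enumerate}
\item the quadratic space $v^\perp\subset\langle1\rangle\perp\hyp^4_R$ is split;
\item $v^\perp$ represents $1$;
\item $v^*[Z]=0$ in $\CH^4(X)$.
\end{enumerate}
\end{Prp}

\begin{proof} Clearly (1) implies (2). Let $v'\in v^\perp$ have norm 1. The conic $s^2+t^2=1$ is isomorphic to $\Gm$, so $sv+tv'$ is a morphism $X\times\Gm\to Q_8$ that specialises to both $v$ and $-v$. As $\CH^4(X)\to\CH^4(X\times\Gm)$ is surjective, $v^*[Z]=(-v)^*[Z]$. On the other hand, $Z\sqcup(-Z)$ is the complete intersection $a=0$, so $[Z]+[-Z]=0$. Thus $2v^*[Z]=0$, and (3) follows from Roitman's theorem.

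If (3) holds, then $v$ is null-homotopic by Lemma \ref{LQ8}. The $\SO_8$-torsor $\SO_9\to Q_8$ is Zariski locally trivial, by Witt cancellation over local rings. Its pull-back along $v$ is therefore trivial, which gives (1).
\end{proof}

\begin{Thm}\label{T2neg} Property \textup{(P2)} fails for every smooth affine complex fourfold $X$ with $\CH^4(X)\neq0$, for instance for a product of four affine elliptic curves.
\end{Thm}

\begin{proof} Identify $\langle1\rangle\perp\hyp^4$ with the trace zero part of $(V,-h)$, so that $v\in Q_8$ satisfies $v^2=e:=e_2+e_3$. By Lemma \ref{LQ8} we can choose $v:X\to Q_8$ with $v^*[Z]\ne0$. Then $\mathbf c=(e_1,\frac12(e+v),\frac12(e-v))$ is a frame, and the first quadratic space of $\calM^{\mathbf c}$ is $v^\perp$. It is not split by Proposition \ref{Pperp}. As for the example, a smooth projective fourfold with a non-zero holomorphic 4-form has $\CH^4\neq0$ on every dense open subset, by the theorem of Mumford and Roitman \cite{Ro1}.
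\end{proof}

\section{Coordinate Algebras of the Split Albert Algebra}\label{S4}
The stabiliser of $(e_1,e_2,e_3)$ in $\Ffour$ is $\Spin_8$. We write its elements as triples $(t_1,t_2,t_3)$, where $t_i$ is the action on $O[jl]$. Let $\Spin_7$ be the subgroup $t_1(1)=1$, and $\Gtwo=\Aut(O)$ the subgroup $t_1(1)=t_2(1)=1$. View $Q_7$ as the unit sphere of $O$. We use the following facts from \cite{AG} and \cite[\S2]{AHW2}. The map $t\mapsto(t_1(1),t_2(1))$ identifies $\Spin_8/\Gtwo$ with $Q_7\times Q_7$, and
\[\pi:\Spin_7\to Q_7,\qquad t\mapsto t_2(1),\]
is a $\Gtwo$-torsor. The subgroup $\SL_4=\Spin_6$ of $\Spin_7$ acts on $O[31]=\hyp^4$ as in Section \ref{SSalbert}, with $1=(\varepsilon_1,\varepsilon_1)$. In particular $\pi$ is Zariski locally trivial.

For $x\in Q_7$, the element $s(x)=e_1+x[23]$ has square 1, so $U_{s(x)}$ is an automorphism of $A$. It interchanges $e_2$ and $e_3$ and maps $(u_1,u_2,u_3)$ to $(x\bar u_1x,\bar x\bar u_3,\bar u_2\bar x)$. Hence
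\begin{equation}\label{Et}
t(x):=U_{s(x)}U_{s(1)}=(L_xR_x,L_x^{-1},R_x^{-1})\in\Spin_8,
\end{equation}
where $L_x$ and $R_x$ denote left and right multiplication. Conjugating by cyclic permutations of the indices gives
\[t'(x)=(R_x^{-1},L_xR_x,L_x^{-1}),\qquad t''(x)=(L_x^{-1},R_x^{-1},L_xR_x).\]

\subsection{Uniqueness in Small Dimension}
\begin{Thm}\label{T34pos} Property \textup{(P3)} holds for noetherian rings of dimension at most $2$, and \textup{(P4)} for those of dimension at most $3$. Both hold for smooth $\C$-rings of dimension at most $4$.
\end{Thm}

\begin{proof} Let $H_3(C)\simeq A_R$. If $R$ is noetherian of dimension at most 3, then $q_C$ is split by Theorem \ref{T2pos}. We next prove the same when $X=\Spec(R)$ is a connected smooth complex fourfold. This takes three steps.

\emph{Step 1: the class $\eta=[C]-8\in K_0(R)$ is zero.} Since $R^3\oplus C^3$ is free, $3\eta=0$. Let $Y$ be the variety of non-zero $c\in A_\C$ with $c^\sharp=0$. It is homogeneous under $\bG$, and is the complement of the zero section in $\calO(-1)$ over the Cayley plane. In codimension $i\le3$, the Chow group of the Cayley plane is generated by the $i$-th power of the hyperplane class \cite{IM}. Therefore $\CH^i(Y)=0$ for $1\le i\le3$. The subspaces $c\times A$ form a vector bundle of rank 10 on $Y$. The image of $e_1\in H_3(C)$ in $A_R$ is a morphism $X\to Y$, along which this bundle pulls back to $e_1\times H_3(C)\simeq R^2\oplus C$. Hence the Chern classes $c_i(\eta)$ vanish for $1\le i\le3$.

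Let $F^i$ be the filtration of $K_0(R)$ by codimension of support. The cycle map $\CH^i(X)\to F^i/F^{i+1}$ is surjective, and its composite with $c_i$ is multiplication by $\pm(i-1)!$ \cite[\S15.3]{Fu}. So if $\eta\in F^i$ with $1\le i\le3$, then $2\eta\in F^{i+1}$, and thus $\eta\in F^{i+1}$ because $3\eta=0$. It follows that $\eta\in F^4$. By Roitman's theorem and the case $i=4$, the group $F^4\simeq\CH^4(X)$ is torsion-free. Thus $\eta=0$.

\emph{Step 2: $q_C$ is stably split.} Let $\xi=[q_C]-[\hyp^4]$ in the Grothendieck--Witt group of $R$. The trace form of $H_3(C)$ is the sum of $\langle1,1,1\rangle$ and three copies of the polar form of $q_C$, so $3\xi=0$. Since $-1$ is a square, $q_C\perp q_C$ is the hyperbolic space of the module $C$. Hence $2\xi$ is the image of $\eta$ under the hyperbolic map, and vanishes. Thus $\xi=0$, and $q_C\perp\hyp^r\simeq\hyp^{r+4}$ for some $r\ge1$.

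\emph{Step 3: cancellation.} By Lemma \ref{Lstab}(1) we may cancel hyperbolic planes until $r=1$. As $\hyp^1\simeq\langle1,1\rangle$, Lemma \ref{Lstab}(3) applied to $Q_9$ gives $q_C\perp\langle1\rangle\simeq\langle1\rangle\perp\hyp^4$. So $q_C\simeq v^\perp$ for some $v\in Q_8(R)$. Since $q_C$ represents 1, it is split by Proposition \ref{Pperp}.

This proves the claims about (P4). As for (P3), we now know that $q_C$ is split. By \cite[Theorem 6.6]{AG}, the $\Gtwo$-torsor of $C$ is then the fibre of $\Spin_8\to Q_7\times Q_7$ over some $R$-point $(x,x')$. It suffices to move this point to $(1,1)$ by an element of $\Spin_8(R)$. The element $t''(x)$ moves $x$ to $1$. In the stated dimensions, $\SL_4(R)\subset\Spin_7(R)$ is transitive on $Q_7(R)$ by Lemma \ref{Lstab}(3), which takes care of the second component.
\end{proof}

\subsection{Non-Isomorphic Coordinate Algebras}
In this subsection, $H^{*,*}$ denotes motivic cohomology with coefficients in $\Z/3$, and $P^1:H^{i,j}\to H^{i+4,j+2}$ is Voevodsky's reduced power operation \cite{Vo}. Let $\rho\in H^{7,4}(\A^4\setminus0)$ be the class whose boundary is the class of the origin. We also write $\rho$ for its pull-back to $Q_7$.

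\begin{Lma}\label{LP1} Over $\C$, there is a class $u\in H^{3,2}(\Spin_7)$ with $\pi^*\rho=P^1u$.
\end{Lma}

\begin{proof} We first show that restriction $H^{7,4}(\Spin_7)\to H^{7,4}(\SL_4)$ is injective. The quotient $\Spin_7/\SL_4$ is the split affine quadric of dimension 6. By \cite{ADF}, it contains a closed subvariety $\A^3$, not containing the base point, with $\A^1$-contractible complement. By \cite[Theorem 2.2.5]{AHW1}, the inclusion of $\SL_4$ into the preimage of this complement is an $\A^1$-weak equivalence. The preimage of $\A^3$ is $\A^3\times\SL_4$, of codimension 3. By the Gysin sequence, the kernel of restriction is thus a quotient of $H^{1,1}(\A^3\times\SL_4)$. This group is zero, as the variety has only constant units and trivial Picard group.

Let $\rho_i\in H^{2i-1,i}(\GL_n)$ be the standard generators, obtained by looping the Chern classes. By \cite{Wi}, we have $P^1\rho_2=\pm\rho_4$, and on $\GL_4$ the class $\rho_4$ is, up to sign, the pull-back of $\rho$ along the first column. Thus $\pi^*\rho$ restricts to $\pm P^1\rho_2$ on $\SL_4$. Let $u'$ be the pull-back of $\rho_2$ along $t_2:\Spin_7\to\GL_8$. On $\SL_4$ this representation is the sum of the standard one and its dual, so $u'$ restricts to $2\rho_2=-\rho_2$. By injectivity, $\pi^*\rho=\pm P^1u'$.
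\end{proof}

\begin{Thm}\label{T3neg} Let $F=F_{4,9}$. Over the three-dimensional ring $R_F$, there is a non-split octonion algebra $C$ such that $q_C$ and $H_3(C)$ are split.
\end{Thm}

\begin{proof} Let $C$ be the twist of $O$ by the $\Gtwo$-torsor $\pi^{-1}(y_F)$. This torsor induces the trivial $\Spin_7$-torsor, so $q_C$ and $H_3(C)$ are split. Suppose that $C$ is split. Then $y_F=\pi\circ g$ for a morphism $g:X\to\Spin_7$, where $X$ is one of the varieties \eqref{Eopen}. By Lemma \ref{LP1}, $\rho|_X=P^1(g^*u)$.

Set $X'=\PP^4_k\setminus\Sigma$. It contains $Z_0$ as a closed subset, with open neighbourhood $\A^4_k\setminus Z'$. The composite
\[\gamma:H^{i,j}(X)\overset\partial\longrightarrow H^{i+1,j}_{Z_0}(\A^4_k\setminus Z')=H^{i+1,j}_{Z_0}(X')\longrightarrow H^{i+1,j}(X')\]
commutes with $P^1$. The class $\gamma(\rho|_X)\in\CH^4(X')/3$ is that of the origin, which is non-zero by Lemma \ref{Lindex}.

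On the other hand, $\gamma(g^*u)\in\CH^2(X')/3$ vanishes off $Z_0$, so it is a combination of classes of surfaces in $Z_0$. The closure of such a surface meets the hyperplane at infinity in a curve contained in $\Sigma$. Its degree is thus that of a zero-cycle on $\Sigma$, and is divisible by 3. Hence $\gamma(g^*u)=0$, and $\gamma(\rho|_X)=P^1\gamma(g^*u)=0$. This is a contradiction.
\end{proof}

\begin{Rk} The base field $k(F)$ of this example has cohomological dimension 2. So the bound on the cohomological dimension in \cite[Theorem 3(2)(a)]{AHW2}, printed as 2 in the arXiv version, has to be lowered to 1, as in parts (b) and (c) there. We do not use that statement.
\end{Rk}

\subsection{Non-Isometric Coordinate Algebras}
Define a pointed morphism
\[\delta:Q_7\to\Spin_7,\qquad\delta(x)=t''(x)^{-1}t'(x),\]
and let $\hat\delta:Q_8\simeq S^1\wedge Q_7\to\B\Spin_7$ be its adjoint. The first component of $\delta(x)$ is conjugation by $x$, the map used by Toda, Saito and Yokota \cite{TSY} to generate $\pi_7(SO(7))$. The second component is $R_xL_xR_x$, so $\pi(\delta(x))=x^3$.

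\begin{Prp}\label{Ptorsion} Let $X=\Spec(R)$ be a smooth affine fourfold over a field containing $\C$, and let $\zeta\in\CH^4(X)$ satisfy $3\zeta=0$. Then there is an octonion $R$-algebra $C$ such that $H_3(C)$ is split and $[C]-8\in K_0(R)$ is, up to sign, the image of $\zeta$.
\end{Prp}

\begin{proof} We establish three properties of $\hat\delta$.

(a) \emph{The composite of $\hat\delta$ with $\B\Spin_7\to\B\Ffour$ is null.} View $Q_8$ inside $V$ as in the proof of Theorem \ref{T2neg}. By \eqref{Et}, the morphism $t:Q_7\to\Ffour$ extends to $Q_8$ by $v\mapsto U_{e_1+v}U_{s(1)}$. Every pointed map $Q_7\to Q_8$ is null-homotopic, since $Q_7\simeq S^3\wedge\Gm^{\wedge4}$ and $Q_8$ is 3-connected. So $t$ is null-homotopic in $\Ffour$, and hence so are $t'$, $t''$ and $\delta$.

(b) \emph{If $v:X\to Q_8$ satisfies $3v^*\iota_8=0$, then $\hat\delta\circ v$ lifts to $\B\Gtwo$.} We have an $\A^1$-fibre sequence $Q_7\to\B\Gtwo\to\B\Spin_7$ \cite[Theorem 2.2.5]{AHW1}, with simply connected base. Its first Moore--Postnikov invariant is a class $\epsilon\in H^4(\B\Spin_7,\KMW)$ whose looping is $\pm\pi^*\iota_7$. As $\dim X=4$, the pull-back of $\epsilon$ is the only obstruction to lifting a map from $X$. Now $\hat\delta^*\epsilon$ is the suspension of $\pm(\pi\delta)^*\iota_7$. The space $Q_7$ is a suspension and has a unital multiplication. By the Eckmann--Hilton argument, $\pi\delta:x\mapsto x^3$ is three times the identity in the group of pointed self-maps of $Q_7$. Thus $\hat\delta^*\epsilon=\pm3\iota_8$, which proves (b).

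(c) \emph{The vector bundle on $Q_8$ given by $\hat\delta$ and the representation $t_1$ has class $8+\mu[\calO_Z]$, where $\mu$ divides $2$.} It suffices to check this over $\C$. The complex realisation of the bundle has clutching function $L_xR_x^{-1}$. By Lemma \ref{Ltop}, $L_x$ generates $\pi_7(\GL_\infty(\C))$, while $L_xR_x:u\mapsto-s_x(\bar u)$ is null-homotopic. So the clutching function is twice a generator, and (c) follows.

By Lemma \ref{LQ8} we can lift $\zeta$ to $\tilde\zeta\in H^4(X,\KMW)$, and $6\tilde\zeta=0$. Choose $v:X\to Q_8$ with $v^*\iota_8=2\tilde\zeta$. By (b), $\hat\delta\circ v$ lifts to $\B\Gtwo$, and the lift classifies an octonion algebra $C$. By (a), $H_3(C)$ is split. By (c), $[C]-8=\mu v^*[\calO_Z]$. After translating $v$ by a general element of $\SO_9$, which does not change $v^*[Z]$ or $v^*[\calO_Z]$, we may assume it transversal to $Z$ \cite{Kl}. Hence $[C]-8$ is the image of $\mu v^*[Z]=\pm2\mu\zeta=\pm\zeta$.
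\end{proof}

\begin{Thm}\label{T4neg} Over the smooth affine fourfold $X=\PP^4_k\setminus\Sigma_{5,9}$, where $k=\C(\lambda)$, there is an octonion algebra $C$ such that $H_3(C)$ is split while the module $C$ is not stably free. In particular $q_C$ is not split. The same occurs over a smooth $\C$-ring of dimension $5$.
\end{Thm}

\begin{proof} Let $o\in X$ be a rational point. The hypersurface $\Sigma=\Sigma_{5,9}$ contains the point of degree 3 given by $a_1=a_2=a_4=a_0^3+\lambda a_3^3=0$. Hence $3[o]=0$ in $\CH^4(X)$. By Proposition \ref{Ptorsion}, it suffices to show that $[\calO_o]\neq0$ in $K_0(X)$.

Otherwise $[\calO_o]\in K_0(\PP^4_k)$ comes from $K_0(\Sigma)$. By the Grothendieck--Lefschetz theorem, $\mathrm{Pic}(\Sigma)$ is generated by a hyperplane section. So $K_0(\Sigma)$ is generated by the classes of $\Sigma$, of a hyperplane section, of curves and of closed points. In $K_0(\PP^4_k)=\Z[H]/(H^5)$, the first two have leading terms $9H$ and $9H^2$, while the others and $[\calO_o]=H^4$ lie in $(H^3)$. Thus $[\calO_o]$ is a combination of classes of closed points of $\Sigma$ and of direct images of $\calO_D$, where $D$ is the normalisation of a curve in $\Sigma$. By Lemma \ref{Lindex}, the degrees of these points and the numbers $2\chi(\calO_D)=-\deg\omega_D$ are divisible by 3. This contradicts $\chi(\calO_o)=1$.

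Finally, the coordinate ring of $X$ is a localisation of a smooth $\C$-ring of dimension 5. After inverting one element, $C$ and the splitting of $H_3(C)$ are defined over that ring, and $C$ is not stably free there either.
\end{proof}

\section{Coordinate Algebras of Reduced Albert Algebras}\label{S5}
\subsection{Uniqueness in Small Dimension}
\begin{Thm}\label{T5pos} Let $R$ be noetherian of dimension $0$, or a smooth $\C$-ring of dimension at most $2$. If $H_3(C)\simeq H_3(C')$, then $C\simeq C'$.
\end{Thm}

\begin{proof} In the first case, $C$ and $C'$ are isomorphic over the residue fields by the Albert--Jacobson theorem, which holds in all characteristics \cite[Theorem 21]{P}. The isomorphisms lift to $R$ because $\Isom(C,C')$ is smooth.

In the second case we may assume $R$ connected. Its fraction field is $C_2$, so $C$ and $C'$ are generically split. By \cite[Theorem 2]{AHW2}, they are the Zorn algebras of oriented projective modules $P$ and $P'$ of rank 3. The module underlying $H_3(C)$ is $R^9\oplus(P\oplus P^*)^3$, so $6c_2(P)=6c_2(P')$. By Roitman's theorem $c_2(P)=c_2(P')$. As the determinants are trivial and $\dim R\le2$, this gives $[P]=[P']$ in $K_0(R)$, and $P\simeq P'$ by Bass cancellation \cite{Bs}. By Serre's splitting theorem $P$ has a free summand of rank one, so the isomorphism can be chosen to respect the orientations.
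\end{proof}

\subsection{Dedekind Domains}
\begin{Prp}\label{Papprox} Let $R$ be a Dedekind domain containing $\C$. If the octonion $R$-algebras $C$ and $C'$ are isomorphic over $R_\fp$ for every prime $\fp$, then $H_3(C)\simeq H_3(C')$.
\end{Prp}

\begin{proof} Let $K$ be the fraction field, and identify $C_K$ with $C'_K$. Then $J=H_3(C)$ and $J'=H_3(C')$ are lattices in $J_K$. They agree outside a finite set $\Pi$ of primes, and for $\fp\in\Pi$ we have $J'_\fp=g_\fp J_\fp$ with $g_\fp\in\Aut(C)(K)$.

The group $\Aut(C_K)$ lies in the stabiliser of $e_1$ in $\Aut(J_K)$, which is $\Spin(\langle1\rangle\perp q_{C_K})$ \cite[\S7.1]{SV}. This form is isotropic, as $-1$ is a square. The $K$-points of the spin group of an isotropic form of dimension 9 are generated by unipotent elements; this is a classical case of the Kneser--Tits problem \cite{G2}. Hence there are nilpotent derivations $D_1,\dots,D_r$ of $J_K$ and scalars $c_{\fp,i}\in\{0,1\}$ such that $g_\fp=\prod_i\exp(c_{\fp,i}D_i)$ for all $\fp\in\Pi$.

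Choose a non-zero $d\in R$ with $dD_iJ\subseteq J$ for all $i$. By approximation in $R$, there are $c_i\in K$ that are arbitrarily close to $c_{\fp,i}$ at each $\fp\in\Pi$ and lie in $dR_\fp$ for all $\fp\notin\Pi$. The automorphism $g=\prod_i\exp(c_iD_i)$ of $J_K$ preserves $J_\fp$ for $\fp\notin\Pi$. If the approximation is close enough, then $gJ_\fp=g_\fp J_\fp$ for $\fp\in\Pi$. Thus $gJ=J'$.
\end{proof}

\begin{Thm}\label{T5neg} Let $k_0=\C(s,r)$ and
\[R=k_0[t,w^{\pm1}]/(w^2-t^3+t).\]
There are octonion $R$-algebras $C_0,C_1,C_2,\dots$ with pairwise non-isometric norms such that all $H_3(C_n)$ are isomorphic. Any finite number of them exist, with the same properties, over a smooth $\C$-ring of dimension $3$.
\end{Thm}

\begin{proof} Let $E$ be the elliptic curve $w^2=t^3-t$ over $k_0$, and $K$ its function field. Then $\Spec(R)$ is the complement of the four 2-torsion points. The function $w$ has a simple zero at three of them and a triple pole at $\infty$.

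Let $L=k_0(\sqrt{s^3-s})$, and let $D=L\oplus Lj$, with $j^2=r$, be the corresponding quaternion division algebra over $k_0$. The point $P=(s,\sqrt{s^3-s})\in E(L)$ has infinite order, being transcendental over $\C$, and its Galois conjugate is $-P$. Put $\mathcal J_n=\calO(n[P]-n[-P])$, a subsheaf of the constant sheaf $L(E)$ on $E_L$. Let $J_n$ be its module of sections over $S=L\otimes_{k_0}R$. Inside the Cayley--Dickson algebra $D_K\oplus D_K\ell$, where $\ell^2=w$, define
\[D_n=S\oplus J_nj,\qquad C_n=D_n\oplus D_n\ell.\]

Then $C_0$ is an octonion $R$-algebra, and $C_n$ agrees with it away from the prime $\fp$ below $\pm P$. Choose $\mu\in L(E)$ of order $-n$ at $P$ and of order $0$ at $-P$. Since $\mu j\mu^{-1}=(\mu/\bar\mu)j$, conjugation by $\mu$ maps $(D_0)_\fp$ onto $(D_n)_\fp$. Applied to both summands, it is an isomorphism $(C_0)_\fp\to(C_n)_\fp$. So $C_n$ is an octonion algebra, and $H_3(C_n)\simeq H_3(C_0)$ by Proposition \ref{Papprox}.

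To distinguish the norms, extend $C_n$ to a sheaf $\mathcal C_n$ on $E$ by requiring $\nu(q(c))\ge0$ at each of the four missing places $\nu$, where $q$ now denotes the norm of $D_K\oplus D_K\ell$. This sheaf depends only on the quadratic space $(C_n,q_{C_n})$. Each $\nu$ has residue field $k_0$, over which $D$ is a division algebra, and $\nu(w)$ is odd. For $c=a+bj+(a'+b'j)\ell$ with $a,b,a',b'\in L(E)$, we therefore have
\[\nu(q(c))=\min\{2\nu(a),\ 2\nu(b),\ \nu(w)+2\nu(a'),\ \nu(w)+2\nu(b')\}.\]
So $\mathcal C_n$ is the direct image, under $E_L\to E$, of
\[\calO\oplus\mathcal J_n\oplus\calO(-2\infty)\oplus\mathcal J_n(-2\infty).\]
Its pull-back to $E_L$ is a sum of line bundles, of which those of degree zero are $\calO$, $\calO$, $\mathcal J_n$ and $\mathcal J_n^{-1}$. If $q_{C_m}\simeq q_{C_n}$, the Krull--Schmidt theorem gives $\mathcal J_m\simeq\mathcal J_n^{\pm1}$. This means that $2mP=\pm2nP$, whence $m=n$.

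Finally, $R$ is a localisation of the smooth three-dimensional $\C$-ring $\C[s,r,t,w^{\pm1}]/(w^2-t^3+t)$. After inverting one element, finitely many of the $C_n$ and the isomorphisms between their Albert algebras are defined over this ring. The norms are non-isometric there, since they are so over $R$.
\end{proof}

\end{document}
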